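\documentclass[preprint,secnumarabic,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\T}{{\cal T}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{On a Global Cosmological Time for Brans--Dicke Theory without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a cosmological clock for all spatially closed
Brans--Dicke universes with $\omega>-3/2$, with no assumption of
symmetry, slicing or smallness. The clock is a continuous,
diffeomorphism invariant function of the canonical data in the
Einstein frame, given by a minimax formula. We prove that it
increases strictly from any Cauchy surface to any later one, except
in static flat space--time, where no clock can run. The same holds
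for general relativity under the strong energy condition, with static
products as the only exceptions. The clock reduces to York time on
slices of constant mean curvature, and it also runs in space--times
that have no such slice. In the Friedmann--Robertson--Walker models
it is an increasing function of the known scalar field time.
\end{abstract}

\maketitle

\section{Introduction}

A closed universe has no external time, so its clock must be read
from its own state. The classical form of this problem asks for a
function on phase space that increases along every dynamical
trajectory. H\'aj\'{\i}\v{c}ek~\cite{Hajicek} called such a function a
global time. He showed that the reduction of a parametrized system
requires one, and he found models that have none. The question for
the full gravitational field is part of the global problem of
time~\cite{Kuchar,Isham}. There, one function has to increase for
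every solution and for every choice of positive lapse.

In the Brans--Dicke theory~\cite{Brans}, Farajollahi, Farhoudi and
Shojaie~\cite{FFS} obtained a clock for a class of spatially
homogeneous models. It is proportional to $\psi/\pi_\psi$, where
$\psi$ is the scalar field of the Einstein frame and $\pi_\psi$ is its
momentum. The scalar field has also been used as a time without
symmetry, both in canonical quantization~\cite{RS} and in rigorous
work near the Friedmann singularity~\cite{BO}. These constructions are
restricted to regions where its gradient is timelike.

The best known geometric clock is York time~\cite{York}, the mean
curvature of a constant mean curvature~({\bf CMC}) slice. Under the
strong energy condition it orders the CMC slices of a
space--time~\cite{MT}. The monotone reduced Hamiltonian of Fischer and
Moncrief~\cite{FM} belongs to the same gauge. Neither is defined on
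other slices, and some closed universes, even in vacuum, have no CMC
Cauchy surface~\cite{Bartnik,CIP}. For arbitrary slices there is
Tipler's no--return theorem~\cite{Tipler}, which assumes the generic
condition, and Galloway's rigidity theorem for time--periodic
space--times~\cite{Galloway}. These exclude recurrence, but they do
not supply a clock.

In this work we construct a global time for the full theory. It is
defined on all data, in every closed spatial topology, and it stops
only in static solutions. To our knowledge no such function was known,
in the Brans--Dicke theory or in vacuum general relativity. The idea
is to replace the expansion of the normals to a slice by the expansion
of a tilted family of freely falling observers, and to optimize the
tilt.

This leads to the operator of Jang~\cite{Jang}, and we use several
known tools. The regularization of Jang's equation and the description
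of its blow--up are due to Schoen and Yau~\cite{SY}, and the
compactness method is Eichmair's~\cite{Eichmair}. The constant
expansion equation is the equation for translating solutions of null
mean curvature flow, studied by Bourni and Moore~\cite{BM}. The
minimax formula is modelled on that for principal
eigenvalues~\cite{BNV}. The closest earlier work belongs to the recent
literature on Bartnik's splitting conjecture~\cite{MO,Optical}. In
Ref.~\cite{Optical}, Jang's operator is identified with the wave
operator of an eikonal function and combined with the Raychaudhuri
equation, so we claim no novelty for that mechanism. A splitting
theorem concerns a single geodesically complete space--time. A clock
must also work in singular universes, and it must vary continuously
from one universe to another, including at data where a degenerate
apparent horizon appears. The new step that achieves this is the
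construction of barriers in Lemmas~\ref{lem:growth}
and~\ref{lem:barrier}.

In section two we recall the Einstein frame. In section three we
define the clock, state the main theorem and compute its Poisson
bracket with the Hamiltonian. Sections four and five contain the
proof. In section six we treat the
Friedmann--Robertson--Walker~({\bf FRW}) models and recover the clock
of Ref.~\cite{FFS}. Section seven gives conclusions and remarks.

\section{Brans--Dicke Theory and the Timelike Convergence Condition}

The Jordan frame Lagrangian density is
$\sqrt{-g^{J}}\,[\varphi R^J-\omega\varphi^{-1}(\partial\varphi)^2]$,
with $\varphi>0$. For $\omega>-3/2$, the substitution
\begin{equation}
\widehat g_{\mu\nu}=\varphi\,g^J_{\mu\nu},\qquad
\psi=\sqrt{2\omega+3}\,\ln\varphi
\end{equation}
turns it into
$\sqrt{-\widehat g}\,[\widehat R-\frac12(\partial\psi)^2]$, up to a
divergence. Geometric quantities will refer to $\widehat g$, of
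signature $(-+++)$. The field equations are
\begin{equation}
\Ric=\tfrac12\,d\psi\otimes d\psi,\qquad \Box\psi=0 .\label{field}
\end{equation}
They imply the timelike convergence condition
\begin{equation}
\Ric(X,X)\ge0\quad\text{for all timelike }X,\label{TCC}
\end{equation}
which is all that our main theorem uses. Matter coupled to $g^J$ adds
to $\Ric$ a positive multiple of its trace--reversed stress tensor.
Hence (\ref{TCC}) survives if that matter obeys the strong energy
condition.

All fields are smooth, and $\Sigma$ is a closed connected
three--manifold. Cauchy surfaces are smooth, spacelike and
diffeomorphic to $\Sigma$. On such a surface, $n$ is the future unit
normal, $g$ is the induced metric and $D$ is its connection. The sign
of the second fundamental form $K$ is such that $\tr K>0$ means
expansion. In Jordan frame variables,
\begin{equation}
g_{ij}=\varphi\,g^J_{ij},\qquad
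K_{ij}=\varphi^{1/2}\left[K^J_{ij}
+\tfrac12\,n^J(\ln\varphi)\,g^J_{ij}\right].
\end{equation}

\section{Hamiltonian Formulation and Global Cosmological Time}

The canonical momenta are $\pi^{ij}=\sqrt g\,(K^{ij}-g^{ij}\tr K)$ and
$\pi_\psi=\sqrt g\,n(\psi)$. On the constraint surface, the Hamiltonian
\begin{equation}
H[N]=\int_\Sigma N\left[
\frac{\pi^{ij}\pi_{ij}-\frac12(\pi^i{}_i)^2+\frac12\pi_\psi^2}{\sqrt g}
+\sqrt g\left(\tfrac12|D\psi|^2-{}^{(3)}\!R\right)\right]d^3x
\end{equation}
moves the slice with velocity $Nn$. The charge
$\Pi=\int\pi_\psi\,d^3x$ is conserved.

Averaging the known clocks does not give a global time. For the
natural extension of $\psi/\pi_\psi$ one finds
\begin{equation}
\Big\{\Pi^{-2}\!\int\psi\pi_\psi\,d^3x\,,\,H[N]\Big\}
=\Pi^{-2}\int N\left[n(\psi)^2-|D\psi|^2\right]\sqrt g\,d^3x ,
\end{equation}
which is negative if $N$ is concentrated where $\nabla\psi$ is
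spacelike. The volume average $\langle\tr K\rangle$ changes at the rate
$\langle N[(\tr K)^2-|K|^2-\langle\tr K\rangle\tr K-\Ric(n,n)]\rangle$.
Bending the slice in a small ball gives $K$ any desired value at the
centre and hardly changes $\langle\tr K\rangle$. This rate therefore
takes both signs in every space--time.

Instead, let $u$ be a function on the slice, and put
\begin{equation}
W=\sqrt{1+|Du|^2},\qquad
\bar g^{ij}=g^{ij}-\frac{D^iu\,D^ju}{W^2},\qquad X=Wn+Du .
\end{equation}
The geodesics with initial tangent $X$ form a timelike congruence near
the slice. Its tangent field is $X=\nabla U$, where $U$ solves
$\widehat g(\nabla U,\nabla U)=-1$ with $U|_\Sigma=u$. The Hessian
$B=\nabla^2U$ annihilates $X$ and has tangential components
$B_{ij}=D_iD_ju+WK_{ij}$. The projections of the coordinate vectors of
$\Sigma$ onto $X^\perp$ have Gram matrix $g_{ij}+D_iuD_ju$, whose
inverse is $\bar g^{ij}$. Hence the expansion $\tr B=\Box U$ on the
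slice is
\begin{equation}
\Theta[u]=\bar g^{ij}\left(D_iD_ju+WK_{ij}\right).\label{Theta}
\end{equation}
It is $W$ times Jang's operator, and it involves only the data
$(g,K)$. We define
\begin{equation}
c_+=\inf_{u\in C^\infty(\Sigma)}\max_\Sigma\Theta[u],\qquad
c_-=\sup_{u\in C^\infty(\Sigma)}\min_\Sigma\Theta[u],
\end{equation}
and take as the cosmological time
\begin{equation}
\T(g,K)=\max\{-c_-,0\}-\max\{c_+,0\}.\label{clock}
\end{equation}

\begin{theorem}\label{main}
The function $\T$ has the following properties.
\begin{enumerate}
\item[(i)] It is invariant under diffeomorphisms of $\Sigma$ and odd
under $K\to-K$, and $-\max\tr K\le\T\le-\min\tr K$. In particular
$\T=-\tr K$ on CMC data.
\item[(ii)] It is continuous for the $C^1\times C^0$ topology on pairs
$(g,K)$.
\item[(iii)] Let $\Sigma_1$ and $\Sigma_2$ be Cauchy surfaces of a
space--time obeying (\ref{TCC}). If $\Sigma_2\subset J^+(\Sigma_1)$,
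then $\T(\Sigma_2)\ge\T(\Sigma_1)$.
\item[(iv)] If moreover $\Sigma_2\subset I^+(\Sigma_1)$, then
$\T(\Sigma_2)>\T(\Sigma_1)$, unless the region between the two
surfaces is isometric to the region between two Cauchy surfaces of a
product $(\mathbb R\times\Sigma,-dt^2+g_0)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Every globally hyperbolic, spatially closed solution of (\ref{field})
either is part of a static flat space--time with constant $\psi$, or
satisfies $\T(\Sigma_2)>\T(\Sigma_1)$ whenever
$\Sigma_2\subset I^+(\Sigma_1)$. The second alternative holds whenever
$\Pi\neq0$.
\end{corollary}

\pf In a product region $\Ric(\partial_t,\partial_t)=0$, so
$\partial_t\psi=0$. Then $\psi$ is harmonic on $(\Sigma,g_0)$ and hence
constant. Thus $g_0$ is Ricci flat, which in three dimensions means
flat. Uniqueness of the maximal Cauchy development extends this
conclusion to the whole solution. \epf

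The exception is unavoidable, since the standard slices of a static
flat solution all carry the same data.

Part (i) is elementary. By ellipticity,
\begin{equation}
\Theta[v](x)\le\Theta[u](x)\quad
\text{if $v-u$ has a local maximum at $x$}.\label{comparison}
\end{equation}
This gives $c_-\le c_+$, and the choice $u=0$ gives
$\min\tr K\le c_-\le c_+\le\max\tr K$. By (\ref{clock}), $\T$ lies
between $-c_+$ and $-c_-$. The substitution $u\to-u$ gives
$c_-(g,K)=-c_+(g,-K)$, and invariance is clear.

The mechanism behind (iii) and (iv) is easiest to see on {\it regular}
data, by which we mean data such that $\Theta[u]=c$ has a solution on
all of $\Sigma$ for some constant $c$. Then $c_\pm=c$ and $\T=-c$. The
linearization ${\cal L}$ of $\Theta$ at $u$ is elliptic with no term
of order zero. Its kernel consists of the constants, and the kernel of
its adjoint is spanned by a smooth positive probability measure $dm$.
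By the implicit function theorem, applied to $c$ and to $u$ modulo
constants, regular data form an open set in
$C^{1,\alpha}\times C^{0,\alpha}$ on which $\T$ is smooth. This set
contains all CMC data.

Now move the slice with lapse $N$, and use the restriction of the
fixed function $U$ as a trial function. Since $\Box U$ is constant on
the initial slice, the Raychaudhuri equation gives
\[
n(\Box U)=W^{-1}X(\Box U)=-W^{-1}\left[|B|^2+\Ric(X,X)\right].
\]
To first order, correcting the trial function to an exact solution
adds a term in the range of ${\cal L}$, which integrates to zero
against $dm$. Therefore
\begin{equation}
\{\T,H[N]\}=\int_\Sigma\frac NW\left[|B|^2+\frac12
\Big(W\frac{\pi_\psi}{\sqrt g}+Du\cdot D\psi\Big)^2\right]dm
\;\ge\;\frac{\T^2}{3}\int_\Sigma\frac NW\,dm\label{bracket}
\end{equation}
for every $N\ge0$.

This argument does not prove the theorem, because solutions of Jang's
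equation can blow up at apparent horizons~\cite{SY}. The next two
sections deal with arbitrary data.

\section{Congruences of Constant Expansion}

Fix $(g,K)$, and give $\Sigma\times\mathbb R$ the metric $g+dz^2$,
with $K$ extended trivially. For a constant $c$ set
\begin{equation}
G_c[u]=\frac{\Theta[u]-c}{W}
=-\operatorname{div}\nu+\tr_\Gamma K-c\,\nu_z .\label{G}
\end{equation}
Here $\Gamma$ is the graph of $u$, $\nu$ is its upward unit normal and
$\nu_z=1/W$.

Besides standard elliptic theory~\cite{GT}, we use one fact from
geometric measure theory; see Ref.~\cite{Eichmair}, Appendix A. Smooth
graphs over $\Sigma$ with a common bound on their mean curvature are
uniformly almost minimizing boundaries. In the present dimension this
implies that, in a neighbourhood of uniform size of any of its points,
each of them is a single graph over its tangent plane with uniformly
bounded $C^{1,\alpha}$ norm.

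\begin{lemma}\label{lem:top}
There are a nonempty connected open set $\Omega\subset\Sigma$ and a
smooth function $v\le0$ on $\Omega$ with $\Theta[v]=c_+$, such that
all sets $\{v\ge z\}$ are compact. The second fundamental form of the
graph of $v$ is bounded, as is each of its derivatives.
\end{lemma}

\pf Put $c=c_+$. Following Ref.~\cite{SY}, consider
$G_c[u_\tau]=\tau u_\tau$ on $\Sigma$ for $0<\tau\le1$. The maximum
principle gives $\tau|u_\tau|\le\max|\tr K-c|$. At a maximum of
$|Du_\tau|$ we differentiate the equation along $Du_\tau$. Since
$D^2u_\tau(Du_\tau,\cdot)=0$ there, commuting derivatives gives
$\tau|Du_\tau|^2\le C|Du_\tau|$, where $C$ depends only on $DK$ and the
Ricci tensor of $g$. Such bounds hold uniformly when $(K,c)$ is
replaced by $(sK,sc)$ with $0\le s\le1$. The linearized operator is
invertible because $\tau>0$. The continuity method therefore gives a
smooth solution.

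The number $j_\tau=\tau\max u_\tau$ is nonnegative, for otherwise
$\max\Theta[u_\tau]<c_+$. The graphs of $u_\tau-\max u_\tau$ satisfy
$G_c=j_\tau+\tau z$ and have uniformly bounded mean curvature. The
quoted fact and Schauder estimates give uniform local bounds of every
order. Along a sequence $\tau\to0$, we have $j_\tau\to j\ge0$, and the
graphs converge smoothly on compact sets to a properly embedded
hypersurface with $G_c=j$. This hypersurface bounds a region that is
preserved by downward translation.

Let $\Gamma$ be the component through a limit of the highest points of
the graphs. The equation $G_c=j$ is translation invariant, so $\nu_z$
solves its linearization. Also $\nu_z\ge0$, and $\nu_z=1$ at the
highest point. The strong maximum principle gives $\nu_z>0$ on
$\Gamma$. A vertical line meets the boundary of the region in an
interval, which must be a single point if the line meets $\Gamma$.
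Hence $\Gamma$ is the graph of a function $v\le0$. The sets
$\{v\ge z\}$ are compact because $\Gamma$ is closed.

For each $u\in C^\infty(\Sigma)$, the function $v-u$ attains its
maximum in $\Omega$. Since $\Theta[v]=c+jW\ge c+j$, inequality
(\ref{comparison}) gives $c_+\ge c+j$. Thus $j=0$. \epf

For the rest of this section assume $c=c_+\ge0$. We first describe the
ends of $\Gamma$ when $\Omega\ne\Sigma$.

The Harnack and Schauder estimates give $|\nabla^k\nu_z|\le C_k\nu_z$.
They also bound $\nu_z$ at a point by a multiple of its integral over
the unit ball of $\Gamma$ about that point. Since $\nu_z\,dA$ is the
volume element of $\Sigma$,
\begin{equation}
\max_{\{v=z\}}\nu_z\le C\,{\rm vol}\{|v-z|<1\}.\label{thin}
\end{equation}
The right side is integrable in $z$ and tends to zero as
$z\to-\infty$. Choose $z_0<0$ so that $|Dv|\ge1$ on $\{v\le z_0\}$. The
flow of $Dv/|Dv|^2$ identifies this set with finitely many ends
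$S\times(-\infty,z_0]$, where each $S$ is a closed connected surface.

On one end, write
\[
e=\frac{Dv}{|Dv|},\qquad p=\frac1{|Dv|},\qquad w=\ln p,\qquad
\mu=\partial_zw,\qquad \bar p(z)=\max_Sp(\cdot,z).
\]
The level surfaces move in $\Sigma$ with velocity $\partial_z=pe$. By
(\ref{thin}), $\bar p$ is integrable and tends to zero. We write
$O(p^k)$ for a quantity which, like each of its derivatives, is
bounded by a multiple of $p^k$. The estimates above say that $p=O(p)$,
so all derivatives of $w$ are bounded. The second fundamental forms of
the level surfaces and their derivatives are bounded as well. Hence
the $z$--derivatives of the induced metrics and second fundamental
forms are $O(p)$, and these tensors converge smoothly as
$z\to-\infty$.

Let $H=\operatorname{div}e$ and $P=\tr_SK$. Splitting (\ref{Theta})
into tangential and normal parts gives
\begin{equation}
p\,\Theta[v]=H+\sqrt{1+p^2}\,P-\frac{p_z}{1+p^2}
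+\frac{p^2K(e,e)}{\sqrt{1+p^2}} .\label{level}
\end{equation}
Thus $H+P=p_z+cp+O(p^2)$. The variation formula for the null
expansion~\cite{AEM} reads
\[
\partial_z(H+P)=L_zp,\qquad L_z=-\Delta+2\xi\cdot\nabla+V .
\]
Here and until the end of the section, $\Delta$ and $\nabla$ belong to
the level surface. The field $\xi$ is the tangential part of
$K(e,\cdot)$, and $V$ is built from $e$, the second fundamental form,
the Ricci tensor of $g$ and $DK$. The coefficients of $L_z$ have
$z$--derivatives $O(p)$ and converge smoothly to those of an operator
$L$. We obtain
\begin{equation}
p_{zz}+cp_z=L_zp+O(p^2).\label{peq}
\end{equation}
Dividing by $p$ and differentiating once more gives
\begin{equation}
\mu_{zz}+(2\mu+c)\mu_z+\Delta\mu+2(\nabla w-\xi)\cdot\nabla\mu=O(p).
\label{mueq}
\end{equation}

The next lemma makes no nondegeneracy assumption on the limiting
horizon.

\begin{lemma}\label{lem:growth}
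On each end,
$\int_z^{z_0}\left(\min_S\mu+\frac c2\right)dz'\to+\infty$ as
$z\to-\infty$.
\end{lemma}

\pf Since $p\to0$, for each fixed $x\in S$ we have
\begin{equation}
\int_z^{z_0}\mu(x,z')\,dz'\to+\infty.\label{pointwise}
\end{equation}
We must control the variation of $\mu$ over $S$.

Let $\lambda$ be the principal eigenvalue of $L$, with positive
eigenfunction $e^{w_0}$. Put
${\cal A}=\Delta+2(\nabla w_0-\xi)\cdot\nabla$, using the limiting
coefficients, so that $L(e^{w_0}Z)=e^{w_0}(\lambda-{\cal A})Z$. Let
$\langle\cdot\rangle_S$ be the mean with respect to the positive
probability measure annihilated by the adjoint of ${\cal A}$.

We claim that every positive solution of
\begin{equation}
Z_{zz}+cZ_z+{\cal A}Z=\lambda Z\quad\text{on }S\times\mathbb R
\label{cylinder}
\end{equation}
depends only on $z$. Its mean $f=\langle Z\rangle_S$ is also a
solution. Let $k=\inf Z/f\in[0,1]$. The nonnegative solution $Z-kf$ has
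mean $(1-k)f$. Harnack's inequality, with a constant independent of
$z$, gives $Z-kf\ge C^{-1}(1-k)f$. The definition of $k$ forces $k=1$,
and then $Z=f$.

For any $z_i\to-\infty$, a subsequence of
$p(\cdot,\cdot+z_i)/\bar p(z_i)$ converges smoothly on compact sets to
a positive function. By (\ref{peq}) and the claim, the limit is
$e^{w_0}f(z)$ with $f''+cf'=\lambda f$. It follows that, uniformly on
$S$ and with all derivatives,
\begin{equation}
\nabla w\to\nabla w_0,\qquad\nabla\mu\to0,\qquad
\mu_z+\mu^2+c\mu\to\lambda\qquad(z\to-\infty).\label{limits}
\end{equation}
If $c=0$, positivity of $f$ on $\mathbb R$ implies $\lambda\ge0$. There
are three cases.

\begin{description}
\item[Case] $c>0$:

By (\ref{limits}), $\min_S\mu+c/2\ge\mu(x,z)$ for all sufficiently
negative $z$. The lemma follows from (\ref{pointwise}).

\item[Case] $c=0$, $\lambda>0$:

Below some level, $\mu_z\ge\lambda/2$ wherever
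$|\mu|\le\sqrt\lambda/2$. Suppose that $\mu\le\sqrt\lambda/2$ at a
point $(x,z_1)$ below this level. Then $\mu(x,z)\le-\sqrt\lambda/2$
for all sufficiently negative $z$, contrary to (\ref{pointwise}).
Hence $\mu>\sqrt\lambda/2$ below this level, and the lemma follows.

\item[Case] $c=\lambda=0$:

Now every limit $f$ is constant, so $\mu\to0$ with all derivatives.
Put $\zeta=\mu-\langle\mu\rangle_S$. Subtracting the mean from
(\ref{mueq}) gives
\begin{equation}
\zeta_{zz}+{\cal A}\zeta=E-\langle E\rangle_S,\qquad
E=({\cal A}-{\cal A}_z)\zeta-2\mu\zeta_z
-2\langle\mu_z\rangle_S\,\zeta+O(p),\label{zeta}
\end{equation}
where ${\cal A}_z$ is the tangential operator in (\ref{mueq}). All
coefficients of $\zeta$ and its derivatives in $E$ tend to zero
smoothly.

Let $|\zeta|_z$ be the $C^{2,\alpha}$ norm of $\zeta$ on
$S\times[z-1,z+1]$. It is bounded in $z$, so
\[
M_\varepsilon=\sup_{z\le z_0-2}\frac{|\zeta|_z}{\bar p(z)+\varepsilon}
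\]
is finite for $\varepsilon>0$. Suppose that $M_\varepsilon\to\infty$ as
$\varepsilon\to0$. Choose $z_\varepsilon$ where the quotient is at
least $M_\varepsilon/2$. Then $z_\varepsilon\to-\infty$. Set
$\zeta_\varepsilon=\zeta(\cdot,\cdot+z_\varepsilon)/|\zeta|_{z_\varepsilon}$.

Since $\mu\to0$, the ratio
$\bar p(z_\varepsilon+s)/\bar p(z_\varepsilon)$ tends to one locally
uniformly in $s$. Hence $\limsup|\zeta_\varepsilon|_s\le2$ for each
$s$. After this normalization the term $O(p)$ in (\ref{zeta}) is
locally of size $1/M_\varepsilon$, so the right side tends to zero
locally in $C^{0,\alpha}$. A subsequence of $\zeta_\varepsilon$
converges locally in $C^2$ to a bounded solution of
$Z_{zz}+{\cal A}Z=0$ with zero mean on each cross--section. Adding a
constant and applying the claim shows that this limit vanishes. The
interior Schauder estimate then gives $|\zeta_\varepsilon|_0\to0$,
although $|\zeta_\varepsilon|_0=1$.

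Thus $M_\varepsilon$ stays bounded, and $|\zeta|\le C\bar p$. The
oscillation of $\mu$ over $S$ is integrable in $z$, and
(\ref{pointwise}) finishes the proof. \epf
\end{description}

We now cut off the ends. A {\it barrier} is a continuous function $b$
on a compact domain ${\cal D}\subset\Sigma$ with smooth, possibly
empty, boundary, which has three properties. It is smooth in the
interior. Its graph is a smooth compact hypersurface, with boundary
over $\partial{\cal D}$. Along the inward normal from each boundary
point it initially increases by at least a positive multiple of the
square root of the distance. For any $u\in C^\infty(\Sigma)$, the last
property places the maximum of $b-u$ in the interior. Thus
(\ref{comparison}) gives
\begin{equation}
c_+\ge\inf\Theta[b]\quad\text{for every barrier }b.\label{lower}
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $c=c_+\ge0$, and let $O$ be an open ball with closure in $\Omega$.
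For a sequence $t\downarrow0$ there are barriers $b_t$ and numbers
$\eta_t>0$ such that $b_t\to v$ in $C^2(\overline O)$, and
$G_c[b_t]\ge\eta_t$ at all interior points outside $O$.
\end{lemma}

\pf Suppose first that $\Omega\ne\Sigma$, and take
$z_0<\min_{\overline O}v$. On an end consider $F(v)$, where
$F'=1/m(z)$ and $0<m\le1$. Put $y=1-m^2$. The level surfaces do not
change, while $p$ becomes $mp$ and $\partial_z$ becomes $m\partial_z$.
Formula (\ref{level}) gives
\[
mp\,\Theta[F(v)]=H+\sqrt{1+m^2p^2}\,P
-\frac{p\,(m^2\mu-y'/2)}{1+m^2p^2}
+\frac{m^2p^2K(e,e)}{\sqrt{1+m^2p^2}} .
\]
Subtract (\ref{level}), with $\Theta[v]=c$. The terms containing $K$
differ by at most $Cp^2y$. Moreover,
\[
\frac1{1+p^2}-\frac{m^2}{1+m^2p^2}=\frac{y}{(1+p^2)(1+m^2p^2)},
\qquad c(1-m)\ge\frac{cy}2 .
\]
We conclude that, with $C$ independent of $m$,
\begin{equation}
G_c[F(v)]\ge\frac{p}{(1+m^2p^2)^{3/2}}
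\left[\frac{y'}2+y\left(\mu+\frac c2-Cp\right)\right].\label{key}
\end{equation}

By Lemma~\ref{lem:growth} and the integrability of $\bar p$, there is
a smooth function $r(z)<\min_S(\mu+c/2-Cp)$ such that
\[
Y(z)=\exp\Big(2\int_z^{z_0}r\,dz'\Big)\to\infty\qquad(z\to-\infty).
\]
Take a cutoff $0\le\chi\le1$ which vanishes near $z_0$ and equals one
for $z\le z_0-1$, and set $y=t\chi Y$. By Sard's theorem we can take
$t$ arbitrarily small with $1/t$ a regular value of $Y$ on every end.
Let $z_*<z_0-2$ be the largest solution of $tY=1$. Define
$F_t(z)=z_0-\int_z^{z_0}dz'/m$ on $[z_*,z_0]$. Do this on each end,
discard the part below $z_*$, and leave $v$ unchanged above $z_0$.

The function $m^2$ has a simple zero at $z_*$. Hence $F_t$ is a smooth
function of $\sqrt{z-z_*}$ there, with positive derivative. This shows
that $F_t(v)$ is a barrier. For $z_*<z\le z_0-1$, the bracket in
(\ref{key}) equals $tY(\mu+c/2-Cp-r)$. Thus $G_c[F_t(v)]$ has a
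positive lower bound on this range. On $z_0-2\le z\le z_0-1$ the bound
is at least $\delta t$, with $\delta>0$ independent of $t$. On the
compact set $Q=\{v\ge z_0-2\}$ we have $\|F_t(v)-v\|_{C^2}\le Ct$, and
so $G_c[F_t(v)]\ge-C_1t$.

It remains to move this deficit into $O$. The set $Q$ is connected,
being a retract of $\Omega$. Choose a smooth function $\rho$ on $Q$
which is positive inside, vanishes on $\partial Q$ and has all its
critical points in $O$. To obtain one, take a Morse function with no
critical point on $\partial Q$, and move its finitely many critical
points into $O$ by a diffeomorphism~\cite{FI}. Let $q=e^{-\beta/\rho}$,
extended by zero. The linearization of $G_c$ at $v$ has the form
${\cal L}_c=a^{ij}D_iD_j+a^iD_i$ with $a^{ij}$ positive definite, and
\[
{\cal L}_cq=\beta\rho^{-4}q\left[(\beta-2\rho)\,a^{ij}D_i\rho D_j\rho
+\rho^2{\cal L}_c\rho\right].
\]
For large $\beta$ this is positive at all interior points of $Q$
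outside $O$.

Choose $\Lambda>0$ with $\Lambda{\cal L}_cq\ge C_1+1$ on
$\{v\ge z_0-1\}\setminus O$, and put $b_t=F_t(v)+t\Lambda q$. On $Q$,
\[
G_c[b_t]\ge G_c[F_t(v)]+t\Lambda{\cal L}_cq-Ct^2 .
\]
For small $t$ this is positive on the compact set $Q\setminus O$.
Outside $Q$ nothing has changed. This proves the lemma when
$\Omega\neq\Sigma$. If $\Omega=\Sigma$, take $Q=\Sigma$ and $b_t=v+tq$.
\epf

\section{Continuity and Monotonicity of the Cosmological Time}

We first prove part (ii) of Theorem~\ref{main}. By time reversal, it
is enough to show that $\max\{c_+,0\}$ is continuous. The function
$c_+$ is an infimum of continuous functions, so it is upper
semicontinuous. We only need lower semicontinuity at data with
$c=c_+>0$.

Fix $\varepsilon>0$ and a ball $O$ as in Lemma~\ref{lem:barrier}. On
$O$, the quantity $G_{c-\varepsilon}[b_t]=G_c[b_t]+\varepsilon/W$ has a
positive lower bound for small $t$. Outside $O$ it is at least
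$\eta_t$. Fix such a $t$. On the compact graph of $b_t$, the last
expression in (\ref{G}) depends continuously, in the uniform norm, on
$(g,K)\in C^1\times C^0$. Hence $\Theta[b_t]>c-\varepsilon$ for all
nearby data. By (\ref{lower}), these data have
$c_+\ge c-\varepsilon$. This proves (ii).

To compare two slices we use a two--point form of the second variation
argument familiar from the singularity theorems.

\begin{lemma}\label{lem:mono}
Assume (\ref{TCC}), $\Sigma_2\subset I^+(\Sigma_1)$ and
$c_+(\Sigma_2)\ge0$. Then $c_+(\Sigma_1)\ge c_+(\Sigma_2)$, and equality
implies the product alternative of Theorem~\ref{main}(iv).
\end{lemma}

\pf Let $u\in C^\infty(\Sigma_1)$, and let $b$ be a barrier on
${\cal D}\subset\Sigma_2$. By global hyperbolicity, the Lorentzian
distance $d$ is finite, continuous and attained by geodesics, and the
causal relation is closed. Hence
\begin{equation}
b(x_2)+d(x_1,x_2)-u(x_1)\label{twopoint}
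\end{equation}
has a maximum over causally related pairs in $\Sigma_1\times{\cal D}$.
Let $(x_1,x_2)$ be a maximizing pair.

We have $\ell=d(x_1,x_2)>0$. Otherwise a null geodesic joins the two
points. For $x'$ on it close to $x_1$, the signed squared distance
from $x'$ has a nonzero null gradient at $x_1$, so its differential
along $\Sigma_1$ is nonzero. A suitable displacement of $x_1$ by
$\varepsilon$ then increases $d$ by at least a multiple of
$\sqrt\varepsilon$. It changes $u$ by at most $C\varepsilon$, a
contradiction.

Also $x_2\notin\partial{\cal D}$. Indeed, by varying the last part of
a maximizing geodesic $\gamma$, we see that $d(x_1,\cdot)$ has a smooth
lower support function at $x_2$. The square root growth of $b$ would
then contradict maximality at a boundary point.

The first variation of (\ref{twopoint}) shows that the future unit
tangent $X$ of $\gamma$ is $Wn+Du$ at $x_1$ and $Wn+Db$ at $x_2$, with
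the respective values of $W$. Let $B_u$ and $B_b$ be the Hessians of
the two eikonal extensions at these points. Parametrize $\gamma$ by
proper time $s$ to the past of $x_2$. Let ${\cal R}=R(\cdot,X)X$ be the
tidal operator, so that $\tr{\cal R}=\Ric(X,X)$.

Any field $Z$ normal to $\gamma$ can be made tangent to the slices at
its ends by adding a multiple of $X$. This changes neither the index
form nor the Hessians, which annihilate $X$. In the second variation
of (\ref{twopoint}), the acceleration terms at the ends cancel,
because the eikonal extensions have gradient $X$ there. What remains
is
\begin{equation}
B_u(Z,Z)\big|_{s=\ell}\ge B_b(Z,Z)\big|_{s=0}
-\int_0^\ell\left[|Z'|^2-\widehat g({\cal R}Z,Z)\right]ds .
\label{second}
\end{equation}
Use a parallel orthonormal frame of $X^\perp$. Let $M(s)$ be a smooth
$3\times3$ matrix function which equals the identity for $s\ge\ell_0$,
where $\ell_0\le\ell$. Summing (\ref{second}) over the columns of $M$
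and using (\ref{TCC}) on $[\ell_0,\ell]$ gives
\begin{equation}
\Theta[u](x_1)\ge{\cal E}_M[b](x_2):=
\tr\left(M^{\top}B_bM\right)\big|_{s=0}
-\int_0^{\ell_0}\tr\left(M'^{\top}M'-M^{\top}{\cal R}M\right)ds .
\label{EM}
\end{equation}
The choice $M=I$ gives, in particular,
\begin{equation}
\Theta[u](x_1)\ge\Theta[b](x_2).\label{weak}
\end{equation}

Now let $c=c_+(\Sigma_2)$, and take $v$ and $b_t$ on $\Sigma_2$ from
Lemmas~\ref{lem:top} and~\ref{lem:barrier}. Since
$\inf\Theta[b_t]\ge c-o(1)$ as $t\to0$, inequality (\ref{weak}) gives
$c_+(\Sigma_1)\ge c$.

For $x\in\Omega$, follow the geodesic of the congruence of $v$ to the
past. It meets $\Sigma_1$ once, at a proper time $\ell(x)>0$. Suppose
that for some $x_0$ either $B_v(x_0)\ne0$, or ${\cal R}\neq0$ somewhere
on this segment. Take $\ell_0<\ell(x_0)$ close to $\ell(x_0)$, and put
$M=I+\varepsilon J$ with $J=0$ for $s\ge\ell_0$. We have
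${\cal E}_I[v](x_0)\ge c$ and
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}{\cal E}_M[v](x_0)
=2\tr\big(B_vJ(0)\big)+2\int_0^{\ell_0}\tr({\cal R}J)\,ds .
\]
A suitable $J$ makes this derivative positive. Hence there are $M$ and
$\delta>0$ with ${\cal E}_M[v](x_0)>c+\delta$.

This inequality is stable under small changes of the point and of the
two--jet of the function. So is the condition that the geodesic stays
in $I^+(\Sigma_1)$ for $0\le s\le\ell_0$. Apply
Lemma~\ref{lem:barrier} with a small ball $O$ about $x_0$, and fix $t$
so small that both conditions hold for $b_t$ throughout $O$.

Let $u$ be arbitrary. If the maximizing point $x_2$ lies in $O$, then
(\ref{EM}) gives $\Theta[u](x_1)\ge c+\delta$. If it lies outside $O$,
then (\ref{weak}) gives $\Theta[u](x_1)\ge c+\eta_t$. Neither $\delta$
nor $\eta_t$ depends on $u$, so
\[
c_+(\Sigma_1)\ge c+\min\{\delta,\eta_t\}>c .
\]

Equality therefore forces $B_v=0$ on $\Omega$ and ${\cal R}=0$ on all
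the segments. The first condition reads $D^2v=-WK$ and implies
$|DW|\le|K|W$. If $\Omega\ne\Sigma$, then $W$ and $v$ would stay
bounded along a shortest geodesic from a point of $\Omega$ to
$\partial\Omega$. This contradicts the compactness of the sets
$\{v\ge z\}$. Hence $\Omega=\Sigma$.

Consider the map $(x,s)\mapsto\exp_x(-sX)$ for $0\le s\le\ell(x)$. Its
Jacobi fields are parallel, since $B_v=0$ and ${\cal R}=0$. It
therefore pulls $\widehat g$ back to
\[
g-2\,dv\,ds-ds^2=-\big(d(v+s)\big)^2+(g+dv^2).
\]
The map is a local diffeomorphism of a compact manifold into the
region between the slices, and it sends boundary to boundary. Thus it
is a covering. It has one sheet, because each point of $\Sigma_2$ has
one preimage. This is the product alternative, with $g_0=g+dv^2$.
\epf

We can now finish the proof of Theorem~\ref{main}. Let
$\Sigma_2\subset I^+(\Sigma_1)$. By Lemma~\ref{lem:mono},
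$\max\{c_+,0\}$ does not increase from $\Sigma_1$ to $\Sigma_2$. By its
time reverse, $\max\{-c_-,0\}$ does not decrease. Hence
$\T(\Sigma_2)\ge\T(\Sigma_1)$. If only $\Sigma_2\subset J^+(\Sigma_1)$,
push $\Sigma_2$ slightly to the future and use (ii). This proves (iii).

For (iv), suppose that the region is not a product. If
$c_+(\Sigma_2)\ge0$, strictness follows from Lemma~\ref{lem:mono}. If
$c_-(\Sigma_1)\le0$, it follows from the time reverse. In the remaining
case,
\[
c_+(\Sigma_1)\ge c_-(\Sigma_1)>0>c_+(\Sigma_2),
\]
so $\max\{c_+,0\}$ drops from a positive value to zero. The proof is
complete.

\section{The FRW Models and the Scalar Field Clock}

Consider the FRW models with compact slices, scale factor $a$ and
proper time $t$. The momentum $p_\psi=a^3\dot\psi$ is constant, and we
assume it is nonzero. Up to a normalization, the clock of
Ref.~\cite{FFS} is $T=\psi/p_\psi$, so that $\dot T=a^{-3}$. With
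$\kappa=|p_\psi|/\sqrt{12}$, the Friedmann equation and
Theorem~\ref{main}(i) give
\begin{equation}
\Big(\frac{d\ln a}{dT}\Big)^2=\kappa^2-ka^4,\qquad
\T=-\frac3{a^3}\frac{d\ln a}{dT}.
\end{equation}
We list the initially expanding solutions, with a convenient origin
of $T$.

\begin{description}
\item[Case] ${\bf k=0}$:
\begin{equation}
a=a_0e^{\kappa T},\qquad\T=-3\kappa a_0^{-3}e^{-3\kappa T}.
\end{equation}

\item[Case] ${\bf k=1}$:
\begin{equation}
a^2=\frac{\kappa}{\cosh2\kappa T},\qquad
\T=\frac3{\sqrt\kappa}\,\sinh(2\kappa T)\sqrt{\cosh2\kappa T}.
\label{closed}
\end{equation}

\item[Case] ${\bf k=-1}$:
\begin{equation}
a^2=\frac{\kappa}{\sinh2\kappa|T|},\qquad
\T=-\frac3{\sqrt\kappa}\,\cosh(2\kappa T)\sqrt{\sinh2\kappa|T|},
\qquad T<0.
\end{equation}
\end{description}

In each case $\T$ is a strictly increasing function of $T$. For the
closed model one can say more. On the unit three--sphere,
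$\kappa=|\Pi|/(2\pi^2\sqrt{12})$, and this formula defines a conserved
quantity for all solutions of (\ref{field}). The function
$f(s)=\sinh s\,\sqrt{\cosh s}$ is an increasing bijection of
$\mathbb R$. By Corollary~\ref{cor},
\begin{equation}
T_{\rm ext}=\frac1{2\kappa}\,f^{-1}\!\Big(\frac{\sqrt\kappa\,\T}{3}\Big)
\end{equation}
is a global time on all data with $\Pi\ne0$. By (\ref{closed}), on the
closed FRW solutions it equals the scalar field clock, counted from
maximal expansion. That clock thus extends to arbitrarily
inhomogeneous universes, including those in which $\nabla\psi$ becomes
spacelike.

The first correction to York time can also be found explicitly. Take a
smooth family of data at distance $O(\epsilon)$ from FRW data, and put
$\delta K=\tr K-\langle\tr K\rangle$. These data are regular for small
$\epsilon$, with $u=O(\epsilon)$. Expanding (\ref{Theta}) gives
\[
c=\Delta_gu+\tr K+\tfrac16\langle\tr K\rangle|Du|^2+O(\epsilon^3).
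\]
Thus $u=(-\Delta_g)^{-1}\delta K+O(\epsilon^2)$, and averaging yields
\begin{equation}
\T=-\langle\tr K\rangle\left[1+\frac16
\big\langle\delta K\,(-\Delta_g)^{-1}\delta K\big\rangle\right]
+O(\epsilon^3).
\end{equation}

\section{Conclusions and Remarks}

The Brans--Dicke theory with $\omega>-3/2$ has a global cosmological
time on its whole phase space of closed universes, apart from the
static flat solutions. The clock is read from the data on a single
slice, with no need to solve the evolution equations. It requires
neither homogeneity, nor a timelike scalar gradient, nor a CMC slice.

A no--return theorem follows at once. Take a solution that is not
static and flat, and let $\Sigma_2\subset I^+(\Sigma_1)$. The set
$\{\T<\T(\Sigma_2)\}$ is a diffeomorphism invariant $C^1\times C^0$
neighbourhood of the data on $\Sigma_1$. No Cauchy surface to the
future of $\Sigma_2$ has its data in this set. The generic condition
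of Ref.~\cite{Tipler} is not needed.

The bound on $\omega$ cannot be dropped once matter is allowed. For
$\omega<-3/2$ the scalar field is a ghost. A closed FRW model with
radiation then obeys $\dot a^2=-1+A_1a^{-2}-A_2a^{-4}$ in the Einstein
frame, with positive constants $A_1$ and $A_2$. For $A_1^2>4A_2$ it has
a nonconstant periodic solution, along which no function of $(g,K)$
can increase strictly.

Our results are classical. We have proved that $\T$ is continuous
everywhere, and smooth on the open set of regular data. On the part of
that set where $\T\ne0$, formula (\ref{bracket}) shows that any
positive lapse can be normalized so that $\{\T,H[N]\}=1$. The
condition $\T={\rm const}$ fixes one time parameter and leaves the
local deformations of the slice free. It is not a set of embedding
variables, for which obstructions are known~\cite{Torre}. Whether $\T$
leads to a Schr\"odinger equation beyond minisuperspace remains open.

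\end{document}
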